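\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{\sc Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\ds}{ds}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\uT}{\underline{T}}

\title[Defining sets and divisibility for one-factorizations]{Defining sets and divisibility for one-factorizations via apolarity}
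\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A defining set of a one-factorization is a partial edge colouring which has that one-factorization as its only extension. We prove that the smallest defining set of a one-factorization of $K_{2n}$ has exactly $\lfloor n^2/2\rfloor$ edges. The lower bound comes from a congruence valid for every $d$-regular graph: if $\lfloor (d+1)^2/8\rfloor-D$ edges are precoloured, with $D\geq 0$, then the number of extensions is divisible by $2^{\lceil D/2\rceil}$. This threshold is sharp for every $d$. We also show that the largest power of two dividing the number of one-factorizations of all $d$-regular graphs is $2^{\Theta(d^2)}$. The proof writes the number of extensions as a derivative of a product of hafnians, and shows that this product is $2$-adically close to a polynomial in few variables.
\end{abstract}

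\maketitle

\section{Introduction}\label{sec: intro}

How much of a combinatorial design must be revealed in order to determine the rest of it? A part which suffices is called a \emph{defining set}, and a minimal one is called a \emph{critical set}. The best known instance concerns Latin squares. A conjecture going back to Nelder predicted that the smallest critical set in a Latin square of order $n$ has $\lfloor n^2/4\rfloor$ entries. Hatami and Qian \cite{HQ} gave a quadratic lower bound. Bean \cite{Bean} recently proved the conjecture, by showing that a partial Latin square with fewer entries has an even number of completions.

A Latin square is a \emph{one-factorization} of $K_{n,n}$, that is, a partition of its edges into perfect matchings. The same problem has been studied for edge colourings of other graphs \cite{BK}, and in particular for one-factorizations of the complete graph $K_{2n}$. Defining sets for $K_{2n}$ are constructed in \cite{CDK,JR}, but their minimum size has remained open.

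A second problem concerns the arithmetic of the \emph{number} of one-factorizations. Alter \cite{Alt} asked in 1975 for the power of two dividing the number of Latin squares, which is conspicuously large in the known cases. The divisors found by McKay and Wanless \cite{MW} account for an exponent linear in $n$; see also \cite{SW}. Complete graphs behave similarly: the numbers of one-factorizations of $K_8$, $K_{10}$ and $K_{12}$ are divisible by $2^5$, $2^9$ and $2^{16}$, respectively \cite{DGM}. For arbitrary graphs, parity phenomena go back to Smith's theorem on cubic graphs \cite{Tut}. Thomason \cite{Tho} used a parity argument to prove that, for $d\geq4$, the star $K_{1,d}$ is the only uniquely $d$-edge-colourable graph without isolated vertices.

In this article we prove one congruence which bears on both problems. It holds for all regular graphs, whether or not they are bipartite or dense.

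\subsection{The two questions}\label{subsec: questions}
Graphs are finite and simple, and $d\geq1$. We use the following notation.
\begin{itemize}
\item A \emph{colouring} of a $d$-regular graph $G$ is a proper edge colouring with colours $1,\dots,d$. The number of colourings is $N(G)$, so $G$ has $N(G)/d!$ one-factorizations.
\item A \emph{partial colouring} $\varphi$ is a proper colouring of some of the edges with these colours. Its size $|\varphi|$ is the number of coloured edges, and $N(G,\varphi)$ is the number of colourings extending it.
\item The $2$-adic valuation is denoted by $v_2$, with $v_2(0)=\infty$.
\end{itemize}

\begin{definition}
A partial colouring $\varphi$ of $G$ is a {\bf defining set} if $N(G,\varphi)=1$. When $N(G)>0$, the smallest size of a defining set is denoted by $\ds(G)$.
\end{definition}

Some authors leave the one-factors unlabelled. This variant is discussed in Remark \ref{rmk: unlabelled}.

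\begin{question}\label{q: ds}
What is $\ds(K_{2n})$? How small can $\ds(G)$ be for a $d$-regular graph $G$?
\end{question}

\begin{question}\label{q: div}
How large is the power of two that divides $N(G)$ for every $d$-regular graph $G$?
\end{question}

\subsection{Earlier results and new ones}
Set
\[
\tau(d):=\left\lfloor \frac{(d+1)^2}{8}\right\rfloor .
\]
Our main result, Theorem \ref{thm: main}, states that every partial colouring $\varphi$ of every $d$-regular graph $G$ satisfies
\begin{equation}\label{eq: intro}
v_2\bigl(N(G,\varphi)\bigr)\ \geq\ \frac{\tau(d)-|\varphi|}{2}.
\end{equation}
Together with two constructions, it answers Question \ref{q: ds} exactly, and Question \ref{q: div} up to a constant factor in the exponent.

\begin{itemize}
\item \underline{Complete graphs.} Defining sets of size $n^2-3n+4$ for one-factorizations of $K_{2n}$ were announced in \cite{JR}. Colourings of $K_{2n}$ correspond to symmetric Latin squares of order $2n-1$. Since transposition pairs off the non-symmetric completions of a symmetric partial square, Bean's theorem implies $\ds(K_{2n})\geq n(n-1)/2$. In Theorem \ref{thm: ds} we prove
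\[
\ds(K_{2n})=\lfloor n^2/2\rfloor .
\]
In Corollary \ref{cor: count} we show that the exponent of $2$ in the number of one-factorizations of $K_{2n}$ is at least $\lfloor n^2/4\rfloor-2n+2$.

\item \underline{Arbitrary regular graphs.} We prove the following.
\begin{enumerate}[\rm (a)]
\item (Theorem \ref{thm: ds}) For every $d$, the minimum of $\ds(G)$ over the $d$-regular graphs with $N(G)>0$ is exactly $\tau(d)$.
\item (Theorem \ref{thm: order}) The minimum of $v_2(N(G))$ over all $d$-regular graphs lies between $\tau(d)/2\approx d^2/16$ and $0.73\,d^2$.
\item (Corollary \ref{cor: count}) A $d$-regular graph which has a one-factorization has at least $2^{(d+1)^2/16-d}$ of them. For regular graphs of large degree, this is a quantitative form of Thomason's theorem.
\end{enumerate}

\item \underline{Bipartite graphs.} If $G$ is bipartite, then \eqref{eq: intro} holds with $\lfloor d^2/4\rfloor$ in place of $\tau(d)$. For $G=K_{d,d}$, the resulting statement modulo $2$ is Bean's theorem \cite{Bean}, which is the closest earlier result.
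\end{itemize}
We do not determine the optimal constant in (b), nor the exact value of $v_2(N(K_{2n}))$.

The method is that of apolarity, the action of differential operators on polynomials \cite{IK}, used over the integers. A derivative of high order in few variables produces a large factorial. The number $N(G,\varphi)$ is a derivative of a product of hafnians, which involves many variables. However, the hafnian agrees modulo $2$ with the Pfaffian, and the Pfaffian depends on the edges meeting $r$ given vertices only through an $r\times r$ Schur complement. The work lies in showing that the higher $2$-adic corrections do not destroy this gain.

Comparing permanents with determinants modulo powers of two is an idea of Valiant \cite{Val}; see \cite{HN} for hafnians. Modulo $2$, our final step is a pigeonhole argument, an ingredient which also appears in \cite{Bean}. The proofs below do not rely on these works.

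\subsection{Outline}
Section \ref{sec: tools} translates the counting problem into algebra and proves the lemmas on Pfaffians and derivatives. Section \ref{sec: results} contains the congruence and the examples showing its sharpness.

\section{Edge colourings, Pfaffians and apolarity}\label{sec: tools}

Let $V$ be a totally ordered set of even cardinality. Throughout, $\Gamma$ is either the complete graph on $V$, or a complete bipartite graph on $V$ with sides of equal size. Introduce a variable $x_e$ for each edge $e$ of $\Gamma$, and put $x_M=\prod_{e\in M}x_e$ for a set of edges $M$. Let $X$ be the skew-symmetric matrix whose entry in position $(u,v)$, for $u<v$, is $x_{uv}$ if $uv$ is an edge of $\Gamma$ and $0$ otherwise.

Two edges $uv$ and $u'v'$ \emph{cross} if, after naming their ends suitably, $u<u'<v<v'$. Let $\Cr(M)$ be the set of crossing pairs of edges of a matching $M$. For $U\subseteq V$, the \emph{hafnian} and the \emph{Pfaffian} of $U$ are
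\[
\haf(U)=\sum_M x_M,\qquad \Pf(U)=\sum_M(-1)^{|\Cr(M)|}x_M,
\]
where $M$ runs over the perfect matchings of $\Gamma[U]$. Both are $0$ if $|U|$ is odd and $1$ if $U=\emptyset$. The second is the usual Pfaffian of the principal submatrix of $X$ indexed by $U$.

\subsection{Colourings as derivatives}
A partial colouring matters only through its uncoloured edges and through the vertices at which each colour is already used.

\begin{definition}
A {\bf colouring problem} is a pair $(H,\uT)$, where $H$ is a spanning subgraph of $\Gamma$ and $\uT=(T_1,\dots,T_d)$ is a sequence of subsets of $V$ of even cardinality, such that
\begin{equation}\label{eq: degrees}
\deg_H(v)=d-|\{k: v\in T_k\}|\qquad\text{for all }v\in V.
\end{equation}
A {\bf solution} is an ordered partition $(M_1,\dots,M_d)$ of $E(H)$ in which each $M_k$ is a perfect matching of $V\setminus T_k$. The number of solutions is $N(H,\uT)$.
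\end{definition}

Let $\varphi$ be a partial colouring of a $d$-regular spanning subgraph $G$ of $\Gamma$. Let $H$ consist of the uncoloured edges, and let $T_k$ be the set of ends of the edges of colour $k$. Then $(H,\uT)$ is a colouring problem, and
\begin{equation}\label{eq: translation}
N(G,\varphi)=N(H,\uT),\qquad \sum_{k=1}^d|T_k|=2|\varphi|.
\end{equation}

The next formula is standard; compare \cite{Fja}.

\begin{lemma}\label{lemma: pairing}
For every colouring problem,
\[
N(H,\uT)=\Bigl(\prod_{e\in E(H)}\frac{\partial}{\partial x_e}\Bigr)\prod_{k=1}^d\haf(V\setminus T_k).
\]
\end{lemma}
\begin{proof}
By \eqref{eq: degrees}, the product of hafnians is homogeneous of degree $|E(H)|$. The right-hand side is therefore its coefficient at the square-free monomial $x_{E(H)}$. Expanding the product shows that this coefficient counts the solutions.
\end{proof}

\subsection{A $2$-adic expansion of the hafnian}
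The hafnian can be rebuilt from Pfaffians, with a factor $2$ for every two edges that have to be singled out. Write $V(K)$ for the set of vertices covered by a matching $K$.

\begin{lemma}\label{lemma: expansion}
The polynomial $\haf(U)$ is a sum of terms of the form
\[
\pm\,2^j\,x_K\,\Pf\bigl(U\setminus V(K)\bigr),
\]
where $j\geq0$ and $K$ is a matching in $\Gamma[U]$ with $|K|\leq 2j$.
\end{lemma}
\begin{proof}
For each perfect matching $M$ of $\Gamma[U]$ we have
\[
1=(-1)^{|\Cr(M)|}(1-2)^{|\Cr(M)|}=(-1)^{|\Cr(M)|}\sum_{C\subseteq\Cr(M)}(-2)^{|C|}.
\]
For a set $C$ of crossing pairs, let $K(C)$ be the set of edges occurring in these pairs. Then $|K(C)|\leq2|C|$, and $C\subseteq\Cr(M)$ holds exactly when $K(C)\subseteq M$. Multiplying by $x_M$ and summing gives
\[
\haf(U)=\sum_C(-2)^{|C|}\sum_{M\supseteq K(C)}(-1)^{|\Cr(M)|}x_M,
\]
where $C$ runs over the sets of crossing pairs for which $K(C)$ is a matching. The inner sum consists of the terms of $\Pf(U)$ divisible by $x_{K(C)}$. By repeated row expansion of the Pfaffian, it equals $\pm x_{K(C)}\Pf(U\setminus V(K(C)))$.
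\end{proof}

\subsection{Schur complements}\label{subsec: schur}
Fix a partition $V=R\sqcup B$ such that $\Gamma[B]$ has a perfect matching; we allow $B=\emptyset$. Both $|R|$ and $|B|$ are even. Let $q$ be the number of edges of $\Gamma[R]$. Order $V$ so that $R$ precedes $B$, and write
\[
X=\begin{pmatrix} X_R& Y\\ -Y^{\mathsf T}& Z\end{pmatrix}.
\]
Let $\calA_0$ be the polynomial ring over $\bbZ$ in the variables $x_e$ with $e\subseteq B$. Define
\[
\calA=\calA_0\bigl[\Pf(B)^{-1}\bigr],\qquad \calP=\calA[\,x_e: e\cap R\neq\emptyset\,].
\]
The polynomial $\Pf(B)$ is nonzero in the domain $\calA_0/2\calA_0$. Hence
\begin{equation}\label{eq: gauss}
2^\nu\calA\cap\calA_0=2^\nu\calA_0\qquad\text{for all integers }\nu\geq0.
\end{equation}

Since $\det Z=\Pf(B)^2$, the matrix $Z$ is invertible over $\calA$. Consider the skew-symmetric Schur complement
\[
S=X_R+YZ^{-1}Y^{\mathsf T}.
\]
Its entry $S_{aa'}$ vanishes when $aa'$ is not an edge of $\Gamma$. This needs checking only when $\Gamma$ is bipartite. In that case the entries of $Z$, and hence those of $Z^{-1}$, vanish between vertices on the same side. If $a$ and $a'$ lie on one side, then the corresponding rows of $Y$ are both supported on the other side, so $S_{aa'}=0$.

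Let $\sigma=(\sigma_1,\dots,\sigma_q)$ list the entries of $S$ above the diagonal that correspond to edges of $\Gamma[R]$. Let $y$ list the variables occurring in $Y$. Each $\sigma_i$ is the corresponding variable of $X_R$ plus a quadratic form in $y$ over $\calA$. Therefore $(\sigma,y)$ is another system of polynomial coordinates:
\[
\calP=\calA[\sigma,y].
\]
We use a grading and a filtration on this ring.

\begin{definition}
The {\bf weight} is the grading of $\calP$ in which $\calA$ has weight $0$ and $x_e$ has weight $|e\cap R|$. Thus each variable in $y$ has weight $1$, and each $\sigma_i$ is homogeneous of weight $2$. For $c\geq0$, let $\calP_{\leq c}$ be the $\calA$-span of the monomials $\sigma^\alpha y^\beta$ with $|\beta|\leq c$.
\end{definition}

Clearly $\calP_{\leq c}\cdot\calP_{\leq c'}\subseteq\calP_{\leq c+c'}$.

\begin{lemma}\label{lemma: pfaffian}
If $T\subseteq V$ has even cardinality, then $\Pf(V\setminus T)\in\calP_{\leq|T\cap B|}$.
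\end{lemma}
\begin{proof}
Let $R'=R\setminus T$. Let $X'$ and $S'$ be the principal submatrices of $X_R$ and $S$ indexed by $R'$, and let $Y'$ consist of the rows of $Y$ indexed by $R'$. Let $E$ consist of the rows of the $B\times B$ identity matrix indexed by $T\cap B$. Consider the skew-symmetric matrix
\[
W=\begin{pmatrix} X'&0&Y'\\ 0&0&E\\ -Y'^{\mathsf T}&-E^{\mathsf T}&Z\end{pmatrix}.
\]
Each row of the middle block has a single nonzero entry, equal to $1$. Expanding along these rows deletes the vertices of $T\cap B$, so $\Pf W=\pm\Pf(V\setminus T)$.

On the other hand, $|R'|+|T\cap B|$ is even, and the Schur complement formula gives
\[
\Pf W=\Pf(B)\cdot\Pf\begin{pmatrix} S'& Y'Z^{-1}E^{\mathsf T}\\ EZ^{-1}Y'^{\mathsf T}& EZ^{-1}E^{\mathsf T}\end{pmatrix}.
\]
The diagonal blocks of the last matrix have entries in $\calP_{\leq0}$, and the other two blocks have entries in $\calP_{\leq1}$. Each term of its Pfaffian uses at most $|T\cap B|$ entries from the off-diagonal blocks.
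\end{proof}

\begin{proposition}\label{prop: hafnian}
Let $T\subseteq V$ have even cardinality. There is a finite expansion
\[
\haf(V\setminus T)=\sum_{j\geq0}2^jf_j,\qquad f_j\in\calP_{\leq|T\cap B|+4j},
\]
in which every $f_j$ is homogeneous of weight $|R\setminus T|$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lemma: expansion} with $U=V\setminus T$. Each polynomial $x_K\Pf(U\setminus V(K))$ is a signed sum over perfect matchings of $U$, so it has weight $|R\setminus T|$.

For every edge $e$ we have $x_e\in\calP_{\leq|e\cap R|}$, and therefore $x_K\in\calP_{\leq|V(K)\cap R|}$. Lemma \ref{lemma: pfaffian}, applied to $T\cup V(K)$, gives
\[
\Pf\bigl(U\setminus V(K)\bigr)\in\calP_{\leq|T\cap B|+|V(K)\cap B|}.
\]
The product thus lies in $\calP_{\leq|T\cap B|+2|K|}$, and $2|K|\leq4j$.
\end{proof}

\subsection{Derivatives in few variables}
A polynomial of large weight in $\calP_{\leq c}$ must have large degree in the $q$ variables $\sigma_i$. This makes its derivatives of top order divisible by a large power of two.

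\begin{proposition}\label{prop: derivative}
Let $e_1,\dots,e_m$ be edges of $\Gamma$ meeting $R$, and put
\[
\Theta=\prod_{i=1}^m\frac{\partial}{\partial x_{e_i}},\qquad w=\sum_{i=1}^m|e_i\cap R|.
\]
If $f\in\calP_{\leq c}$ is homogeneous of weight $w$, then $\Theta f\in2^\nu\calA$, where
\[
\nu=\max\left\{0,\left\lceil\frac{w-c-2q}{4}\right\rceil\right\}.
\]
\end{proposition}
\begin{proof}
The operator $\Theta$ is $\calA$-linear, so we may assume that $f=\sigma^\alpha y^\beta$, with $2|\alpha|+|\beta|=w$ and $|\beta|\leq c$.

Each factor $\partial/\partial x_{e_i}$ is an $\calA$-derivation of $\calP$ which sends all the coordinates $\sigma,y$ into $\calA[y]$. In these coordinates it is therefore a vector field whose coefficients do not involve $\sigma$. The operators $\partial/\partial\sigma_1,\dots,\partial/\partial\sigma_q$ commute with these coefficients and with the derivatives in $y$. Multiplying out, we obtain
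\[
\Theta=\sum_\gamma\Theta_\gamma\,\partial_\sigma^\gamma,
\]
where each $\Theta_\gamma$ is a differential operator in $y$ with coefficients in $\calA[y]$.

The polynomial $\Theta f$ has weight $0$. It therefore belongs to $\calA$, and is unchanged by setting $\sigma=0$. After this substitution only the term $\gamma=\alpha$ survives. Hence
\[
\Theta f=\alpha_1!\cdots\alpha_q!\;\Theta_\alpha(y^\beta)\ \in\ \alpha_1!\cdots\alpha_q!\,\calA .
\]
Finally, $v_2(a!)\geq\lfloor a/2\rfloor\geq(a-1)/2$ for all $a\geq0$, so
\[
v_2(\alpha_1!\cdots\alpha_q!)\geq\frac{|\alpha|-q}{2}\geq\frac{w-c-2q}{4}.\qedhere
\]
\end{proof}

\section{Main results}\label{sec: results}

We first combine the preceding results into an estimate for all colouring problems. We then apply it to the two questions of Section \ref{subsec: questions}.

\subsection{The congruence}

\begin{proposition}\label{prop: general}
Let $(H,\uT)$ be a colouring problem with $d$ colours. Let $R\subseteq V$ be such that $\Gamma[V\setminus R]$ has a perfect matching, and let $q$ be the number of edges of $\Gamma[R]$. Then
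\[
v_2\bigl(N(H,\uT)\bigr)\ \geq\ \frac14\Bigl(d\,|R|-2q-\sum_{k=1}^d|T_k|\Bigr).
\]
\end{proposition}
\begin{proof}
Let $\nu$ be the ceiling of the right-hand side. We may assume that $\nu>0$. Use the notation of Section \ref{subsec: schur}, with $B=V\setminus R$, and set
\[
F=\prod_{k=1}^d\haf(V\setminus T_k),\qquad w=\sum_{k=1}^d|R\setminus T_k|,\qquad c=\sum_{k=1}^d|T_k\cap B|.
\]
Then $w-c=d|R|-\sum_k|T_k|$, so that $\nu=\lceil(w-c-2q)/4\rceil$. Multiplying the expansions of Proposition \ref{prop: hafnian} gives
\[
F=\sum_{j\geq0}2^jF_j,\qquad F_j\in\calP_{\leq c+4j},
\]
with every $F_j$ homogeneous of weight $w$.

Let $\Theta$ be the product of the operators $\partial/\partial x_e$ over the edges of $H$ that meet $R$. By \eqref{eq: degrees},
\[
\sum_{e\in E(H)}|e\cap R|=\sum_{a\in R}\deg_H(a)=w.
\]
Proposition \ref{prop: derivative} therefore applies to each $F_j$, and gives $\Theta F_j\in2^{\max\{0,\nu-j\}}\calA$. Consequently $2^j\,\Theta F_j\in2^\nu\calA$ for every $j$, and so $\Theta F\in2^\nu\calA$.

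Now $\Theta F$ is an integer polynomial of weight $0$, so it lies in $\calA_0$. By \eqref{eq: gauss} it lies in $2^\nu\calA_0$. By Lemma \ref{lemma: pairing}, the number $N(H,\uT)$ is obtained from $\Theta F$ by differentiating with respect to the remaining edges of $H$. It is therefore divisible by $2^\nu$.
\end{proof}

\begin{theorem}\label{thm: main}
Let $\varphi$ be a partial colouring of a $d$-regular graph $G$. Then
\[
v_2\bigl(N(G,\varphi)\bigr)\geq\frac{\tau(d)-|\varphi|}{2}.
\]
If $G$ is bipartite, the same inequality holds with $\lfloor d^2/4\rfloor$ in place of $\tau(d)$.
\end{theorem}
\begin{proof}
Let $V$ be the vertex set of $G$. If $|V|$ is odd, then $G$ has no colouring and there is nothing to prove. Otherwise, let $\Gamma$ be the complete graph on $V$. Choose an even integer $r$ with $|r-(d+1)/2|\leq1$. Then $0\leq r\leq d+1\leq|V|$, and
\[
\frac{r(d+1-r)}{2}=\frac{(d+1)^2}{8}-\frac12\Bigl(r-\frac{d+1}{2}\Bigr)^2 .
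\]
The left-hand side is an integer and the subtracted term lies in $[0,1/2]$, so both sides equal $\tau(d)$. Let $R$ be any set of $r$ vertices, so that $2q=r(r-1)$. Proposition \ref{prop: general} and \eqref{eq: translation} give
\[
v_2\bigl(N(G,\varphi)\bigr)\geq\frac{r(d+1-r)-2|\varphi|}{4}=\frac{\tau(d)-|\varphi|}{2}.
\]

Now let $G$ be bipartite. Its two sides have the same size, which is at least $d$. Let $\Gamma$ be the complete bipartite graph with these sides, and let $R$ consist of $r=\lfloor d/2\rfloor$ vertices from each side. Then $q=r^2$ and $d|R|-2q=2r(d-r)=2\lfloor d^2/4\rfloor$. We conclude in the same way.
\end{proof}

\begin{example}
For $K_4$ we have $\tau(3)=2$ and $N(K_4)=6$. Thus equality holds for the empty partial colouring, and the denominator $2$ in Theorem \ref{thm: main} cannot be lowered in general.
\end{example}

\subsection{Smallest defining sets}
The examples come from the classical one-factorization of $K_{2n}$. The precoloured edges form a symmetric version of the two-triangle critical set of the cyclic Latin square, a configuration which goes back to Nelder and to Curran and van Rees \cite{CvR}. We include a proof that the extension is unique.

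Let $m=2n-1$. Label the vertices of $K_{2n}$ by $0,1,\dots,m-1,\infty$, and use the elements of $\bbZ/m$ as colours. Index the edges by the pairs $(i,j)$ with $0\leq i\leq j\leq m-1$, where $(i,i)$ stands for the edge from $i$ to $\infty$. Giving $(i,j)$ the colour $i+j$ defines a colouring $\kappa$. Let $\varphi_n$ be the restriction of $\kappa$ to the pairs with
\begin{equation}\label{eq: triangles}
i+j\leq n-2\qquad\text{or}\qquad i+j\geq3n-2 .
\end{equation}

\begin{lemma}\label{lemma: construction}
The partial colouring $\varphi_n$ is a defining set of size $\lfloor n^2/2\rfloor$.
\end{lemma}
\begin{proof}
The reflection $i\mapsto2n-2-i$ of the vertices, together with the relabelling $t\mapsto4n-4-t$ of the colours, preserves $\kappa$ and exchanges the two regions in \eqref{eq: triangles}. Hence
\[
|\varphi_n|=2\sum_{t=0}^{n-2}\bigl(\lfloor t/2\rfloor+1\bigr)=2\lfloor n^2/4\rfloor=\lfloor n^2/2\rfloor .
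\]

Take any extension of $\varphi_n$, and let $L(i,j)=L(j,i)$ be the colour of the edge $(i,j)$. Then $L$ is a Latin square of order $m$, and $L(i,j)=i+j$ in all cells satisfying \eqref{eq: triangles}. We show by induction on $i=0,\dots,n-1$ that $L(i,j)=i+j$ throughout row $i$.

The cells of row $i$ which are not prescribed are those with $n-1-i\leq j\leq2n-2$. The colours available for them are represented by the integers in
\[
I=[\,n-1,\ 2n-2+i\,],
\]
which are distinct modulo $m$. Let $t(j)\in I$ represent $L(i,j)$. Both $j\mapsto t(j)$ and $j\mapsto i+j$ are bijections from these columns onto $I$.

Fix such a column $j$. By induction, its rows $0,\dots,i-1$ contain the colours $j,\dots,i+j-1$. If $j\geq n$, then its rows $3n-2-j,\dots,2n-2$ are prescribed, have index greater than $i$, and contain the colours $n-1,\dots,j-1$. Whether or not $j\geq n$, every colour in $[n-1,i+j-1]$ thus occurs in column $j$ outside row $i$. Therefore $t(j)\geq i+j$. Summing over $j$ forces equality everywhere, which completes the induction.

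By the reflection, rows $n-1,\dots,2n-2$ also agree with $\kappa$.
\end{proof}

\begin{theorem}\label{thm: ds}
For every $n\geq1$,
\[
\ds(K_{2n})=\lfloor n^2/2\rfloor .
\]
For every $d\geq1$, the minimum of $\ds(G)$ over the $d$-regular graphs with $N(G)>0$ is $\tau(d)$.
\end{theorem}
\begin{proof}
If $|\varphi|<\tau(d)$, then $N(G,\varphi)$ is even by Theorem \ref{thm: main}. Hence $\ds(G)\geq\tau(d)$ for every such graph. Since $\tau(2n-1)=\lfloor n^2/2\rfloor$, Lemma \ref{lemma: construction} proves the first assertion, and also the second when $d$ is odd.

Let $d=2n-2$ with $n\geq2$. Delete from $K_{2n}$ the perfect matching which has colour $n-2$ in $\kappa$, and call the resulting $d$-regular graph $G$. The deleted edges which are coloured by $\varphi_n$ are the $\lfloor n/2\rfloor$ pairs with $i+j=n-2$. So the restriction of $\varphi_n$ to $G$ has size
\[
\lfloor n^2/2\rfloor-\lfloor n/2\rfloor=\frac{n(n-1)}{2}=\tau(2n-2).
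\]
Any extension of it with the remaining $d$ colours becomes an extension of $\varphi_n$ when the deleted matching is restored. It is therefore a defining set of $G$.
\end{proof}

\begin{remark}\label{rmk: unlabelled}
Suppose that the factors are unlabelled. Call a family of disjoint nonempty matchings defining if exactly one one-factorization contains them in distinct factors. The smallest number of edges in such a family for $K_{2n}$ lies between $\lfloor n^2/2\rfloor-2$ and $\lfloor n^2/2\rfloor$.

The upper bound is Lemma \ref{lemma: construction}. For the lower bound, give the matchings distinct colours. The resulting partial colouring $\varphi$ has $u!$ extensions, where $u$ is the number of unused colours. The factors with these colours form a $u$-regular graph with a unique one-factorization. By Thomason's theorem quoted in the introduction, $u\leq3$. Thus $v_2(u!)\leq1$, and Theorem \ref{thm: main} gives $|\varphi|\geq\lfloor n^2/2\rfloor-2$.
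\end{remark}

\subsection{The number of one-factorizations}
We now take $\varphi$ to be empty.

\begin{corollary}\label{cor: count}
The exponent of $2$ in the number of one-factorizations of a $d$-regular graph is at least $\tau(d)/2-d+1$. In particular:
\begin{enumerate}[\rm (i)]
\item for $K_{2n}$, this exponent is at least $\lfloor n^2/4\rfloor-2n+2$;
\item a $d$-regular graph has either no one-factorization or at least $2^{(d+1)^2/16-d}$ of them.
\end{enumerate}
\end{corollary}
\begin{proof}
The number in question is $N(G)/d!$, and $v_2(d!)\leq d-1$. Apply Theorem \ref{thm: main}, using $\tau(2n-1)=2\lfloor n^2/4\rfloor$ for (i) and $\tau(d)>(d+1)^2/8-1$ for (ii).
\end{proof}

Finally, we show that a quadratic exponent is the most that can hold for all $d$-regular graphs.

\begin{theorem}\label{thm: order}
Let $\mu(d)$ be the minimum of $v_2(N(G))$ over all $d$-regular graphs $G$. Then
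\[
\frac12\left\lfloor\frac{(d+1)^2}{8}\right\rfloor\ \leq\ \mu(d)\ \leq\ \frac{d^2}{2\ln2}<0.73\,d^2 .
\]
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{thm: main}. For the upper bound, let $\ell\geq d$. Let $G_\ell$ be the graph with vertices $a_t,b_t$ for $t\in\bbZ/\ell$, and edges $a_tb_{t+i}$ for $0\leq i\leq d-1$. It is simple and $d$-regular. We count its colourings with a transfer matrix.

A \emph{state} is a sequence $A=(A_0,\dots,A_{d-1})$ of sets of colours with $|A_i|=d-1-i$. There are $\Omega=\prod_{i=0}^{d-1}\binom di$ states. Let $\Psi_{A,A'}$ be the number of orderings $(c_0,\dots,c_{d-1})$ of the colours such that
\[
c_i\notin A_i\quad(0\leq i\leq d-1),\qquad A'_{i-1}=A_i\cup\{c_i\}\quad(1\leq i\leq d-1).
\]
A colouring of $G_\ell$ determines a state at each time $t$: the set $A_i$ consists of the colours of the edges $a_{t-h}b_{t+i}$ with $1\leq h\leq d-1-i$. The step from time $t$ to time $t+1$ is given by the colours $c_i$ of the edges $a_tb_{t+i}$. Conversely, a closed walk of length $\ell$ assigns colours to all edges, and the displayed conditions make this assignment proper. Hence
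\[
N(G_\ell)=\operatorname{tr}\Psi^\ell .
\]

We claim that $1$ is an eigenvalue of $\Psi$. A step adds each colour once and discards the full set $A_0\cup\{c_0\}$. It therefore preserves, for each colour, the number of sets containing that colour. Consider the state $A^*$ with $A_i^*=\{i+2,\dots,d\}$, in which colour $k$ occurs $k-1$ times. No other state has these multiplicities. Indeed, colour $1$ is absent, which forces $A_0=\{2,\dots,d\}$. This uses up colour $2$, which forces $A_1=\{3,\dots,d\}$, and so on. Moreover, $\Psi_{A^*,A^*}=1$, the only ordering being $c_i=i+1$. Thus $A^*$ spans a $1\times1$ block of $\Psi$ with entry $1$, proving the claim.

The eigenvalues of $\Psi$ lie in the ring of integers of a finite extension of $\bbQ_2$. Let $\rho$ be the number of them which are units, counted with multiplicity. By the claim, $1\leq\rho\leq\Omega$. As $j\to\infty$, the power $\lambda^{j!}$ tends to $0$ if $\lambda$ is not a unit. It tends to $1$ if $\lambda$ is a unit, because the unit group is finite modulo each power of $2$. Therefore $\operatorname{tr}\Psi^{j!}\to\rho$ in $\bbZ_2$. For large $j$ we get
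\[
v_2\bigl(N(G_{j!})\bigr)=v_2(\rho)\leq\log_2\Omega .
\]

It remains to bound $\Omega$. Let $\eta(x)=-x\ln x-(1-x)\ln(1-x)$, so that $\binom di\leq e^{d\,\eta(i/d)}$. The function $\eta$ is concave and vanishes at $0$ and $1$. Hence
\[
\ln\Omega\leq d\sum_{i=0}^{d-1}\eta(i/d)\leq d^2\int_0^1\eta(x)\,dx=\frac{d^2}{2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{DGM94}

\bibitem[Alt75]{Alt} R. Alter, \emph{How many Latin squares are there?}, Amer. Math. Monthly \textbf{82} (1975), 632--634.

\bibitem[Bea26]{Bean} R. Bean, \emph{A counting proof for the smallest critical set in a Latin square}, arXiv:2610.18199 (2026).

\bibitem[BK01]{BK} D. R. B. Burgess and A. D. Keedwell, \emph{Weakly completable critical sets for proper vertex and edge colourings of graphs}, Australas. J. Combin. \textbf{24} (2001).

\bibitem[CDK08]{CDK} N. J. Cavenagh, D. Donovan, and A. Khodkar, \emph{Minimal defining sets of $1$-factorizations of complete graphs}, Util. Math. \textbf{76} (2008).

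\bibitem[CvR78]{CvR} D. Curran and G. H. J. van Rees, \emph{Critical sets in Latin squares}, Proceedings of the Eighth Manitoba Conference on Numerical Mathematics and Computing (1978), 165--168.

\bibitem[DGM94]{DGM} J. H. Dinitz, D. K. Garnick, and B. D. McKay, \emph{There are $526{,}915{,}620$ nonisomorphic one-factorizations of $K_{12}$}, J. Combin. Des. \textbf{2} (1994), 273--285.

\bibitem[Fj\ae11]{Fja} J. O. Fj\ae restad, \emph{Dimer and fermionic formulations of a class of colouring problems}, arXiv:1109.0157 (2011).

\bibitem[HN18]{HN} H. Hirai and H. Namba, \emph{Shortest $(A+B)$-path packing via hafnian}, Algorithmica \textbf{80} (2018), 2478--2491.

\bibitem[HQ18]{HQ} H. Hatami and Y. Qian, \emph{Teaching dimension, VC dimension, and critical sets in Latin squares}, J. Comb. \textbf{9} (2018), 9--20.

\bibitem[IK99]{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics, vol. 1721, Springer, 1999.

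\bibitem[JR09]{JR} N. Jafari Rad, \emph{A conjecture on complete graphs}, abstract, Ukrainian Mathematical Congress, 2009.

\bibitem[MW05]{MW} B. D. McKay and I. M. Wanless, \emph{On the number of Latin squares}, Ann. Comb. \textbf{9} (2005), 335--344.

\bibitem[SW10]{SW} D. S. Stones and I. M. Wanless, \emph{Divisors of the number of Latin rectangles}, J. Combin. Theory Ser. A \textbf{117} (2010), 204--215.

\bibitem[Tho78]{Tho} A. G. Thomason, \emph{Hamiltonian cycles and uniquely edge colourable graphs}, Ann. Discrete Math. \textbf{3} (1978), 259--268.

\bibitem[Tut46]{Tut} W. T. Tutte, \emph{On Hamiltonian circuits}, J. London Math. Soc. \textbf{21} (1946), 98--101.

\bibitem[Val79]{Val} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}

\end{document}
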